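\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\leb{\mathrm{Leb}}
\def\mK{\mathcal{K}}
\def\mA{\mathcal{A}}
\def\mH{\mathcal{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parindent 0pt
\parskip 4pt

\title{\textbf{A short proof of the asymptotic development\\
for the CLT in total variation distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bally and Caramellino
on the expansion of the central limit theorem in total variation. It rests on
one elementary smoothing inequality and on Taylor's formula along the segment
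joining the Gaussian law to the law of the summand. We recover the same
explicit polynomials. With $r+1$ moments the argument yields $r-2$ correction
terms instead of $[r/3]$, and an error bound which is linear in the moment of
order $r+1$.
\end{abstract}

\section{Introduction}

Our purpose is to give an elementary proof of the Edgeworth expansion for the
Central Limit Theorem (CLT) in total variation. For finite signed measures on
$\R^N$ we write
$$
\|\sigma\|=\sup\Big\{\Big|\int f\,d\sigma\Big|\,:\,\|f\|_\infty\leq 1\Big\},
\qquad d_{TV}(\sigma,\sigma')=\|\sigma-\sigma'\|.
$$
Throughout, $F_1,F_2,\ldots$ are independent copies of a random vector $F$ in
$\R^N$ with law $\mu$, mean zero and identity covariance, and $\mu_n$ is the law
of
$$
S_n=\frac1{\sqrt n}\sum_{k=1}^nF_k.
$$
The standard Gaussian law is denoted by $\Gamma$ and its density by $\gamma$.

Prohorov \cite{P} showed that $d_{TV}(\mu_n,\Gamma)\to0$ exactly when some
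$\mu_n$ has an absolutely continuous component, and Sirazhdinov and Mamatov
\cite{SM} obtained the rate $n^{-1/2}$ under a third moment. The classical
expansion is Theorem 19.5 of Bhattacharya and Ranga Rao \cite{BR}. Its proof
goes through truncation, expansions of derivatives of characteristic functions
and Fourier inversion. Bally and Caramellino \cite{BC} proved a non-asymptotic
version with explicit polynomials $\mK_m$. They assume that $\mu$ dominates a
multiple of the Lebesgue measure on some ball, and that
$M=\E(|F|^{r+1})<\infty$ for an integer $r\geq2$. Their Theorem 4.14 reads
\begin{equation}\label{BC}
d_{TV}\Big(\mu_n,\Big(1+\sum_{m=1}^{[r/3]}\frac{\mK_m}{n^{m/2}}\Big)\gamma\Big)
\leq C(1+M)^{[r/3]\vee1}
\Big[\frac{\Delta}{n^{([r/3]+1)/2}}+\frac1{n^{(r-1)/2}}\Big],
\end{equation}
where $\Delta$ is the largest difference between a moment of $\mu$ of order at
most $r$ and the same moment of $\Gamma$. The proof combines an iterated
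Lindeberg replacement, a Malliavin-type calculus and a regularization of the
test function. Bally, Caramellino and Poly \cite{BCP} extended this method to
summands with different laws. For the first order rate in dimension one there
is a short proof by Stein's method, due to Xia \cite{X}.

We prove here that (\ref{BC}) holds with $M$ in place of $(1+M)^{[r/3]\vee1}$,
with $1\wedge\Delta$ in place of $\Delta$, and with any $q\leq r-2$ in place of
$[r/3]$. For a fixed law the resulting rate is already contained in \cite{BR}.
The contribution of this paper is the proof.

The idea is to put $\delta=\mu-\Gamma$ and $\pi_t=\Gamma+t\delta$, and to apply
Taylor's formula to the convolution power $t\mapsto\pi_t^{*n}$ on $[0,1]$. The
derivative of order $j$ is at most $n^j\|\delta^{*j}*\pi_t^{*(n-j)}\|$ in norm.
Every $\pi_t$ is a probability measure with a smooth component, and $\delta$
has vanishing moments up to order two. Hence $\delta$, convolved with a fixed
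proportion of the $n$ factors $\pi_t$, has norm $O(n^{-3/2})$. Giving each copy
of $\delta$ its own share of these factors, we find that the derivative of
order $j$ is $O(n^{-j/2})$. At $t=0$ the factors are Gaussian, and the Hermite
polynomials appear. No characteristic function, truncation, test function
regularization or recursion over the summands is needed.

The ingredients have a long history. The Taylor polynomial in question is
Bergstr\"om's expansion \cite{Be}, and differentiating along a segment of
mixtures is the device of von Mises \cite{vM}. An expansion of this kind with
an integral remainder is used for smooth test functions in \cite{FP}. Trading
vanishing moments for smoothness of a convolution factor is the principle
behind the ideal metrics of Zolotarev \cite{Z} and of Rachev and Yukich
\cite{RY}. For estimates in the convolution algebra see also Roos \cite{Ro},
and for expansions built on the numbers $\E(H_\alpha(F))$ see Senatov and
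Sobolev \cite{SS}. Our smoothing inequality uses the splitting of \cite{BC,X}
and the averaging of scores familiar from Stam's inequality \cite{St}.
Essentially the same argument gives the gradient estimates of Li, Xu and Yang
\cite[Section 2]{LXY}. We prove all that we use, except for Hoeffding's bound
on the binomial tail and the basic properties of Hermite polynomials.

\section{Main results}

We write $\sigma^{*k}$ for convolution powers, $\sigma^{*0}$ being the Dirac
mass at $0$. An integrable function is identified with the measure of which it
is the density, so that $\|\cdot\|$ is also the $L^1$ norm.

\begin{definition}\label{def-D}
The law $\mu$ satisfies {\rm condition (D)} if there are an integer $n_0\geq1$,
numbers $\varepsilon_0,r_0>0$ and a ball $B$ of radius $r_0$ such that
$$
\mu^{*n_0}(A)\geq\varepsilon_0\,\leb_N(A\cap B)
\qquad\mbox{for every Borel set }A.
$$
\end{definition}

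The hypothesis of (\ref{BC}) is the case $n_0=1$. Allowing any $n_0$ costs
nothing and gives exactly Prohorov's condition (see Appendix \ref{app-D}):

\begin{proposition}\label{prop-D}
Condition {\rm(D)} holds if and only if some $\mu^{*k}$ has a non-zero
absolutely continuous component.
\end{proposition}

The convergence in the CLT will be a by-product of the method.

\begin{theorem}\label{TV}
Under {\rm(D)}, $d_{TV}(\mu_n,\Gamma)\to0$ as $n\to\infty$.
\end{theorem}

We turn to the expansion. For $\alpha\in\N^N$ let $H_\alpha$ be the Hermite
polynomial defined by $(-\partial)^\alpha\gamma=H_\alpha\gamma$. The $H_\alpha$
with $|\alpha|\leq k$ span the polynomials of degree at most $k$, and
$\int H_\alpha H_\beta\,d\Gamma=\alpha!\,1_{\alpha=\beta}$. Fix an integer
$r\geq2$ and set
$$
M=\E(|F|^{r+1}),\qquad
\Delta_\alpha=\int x^\alpha\,d(\mu-\Gamma),\qquad
\Delta=\max_{|\alpha|\leq r}|\Delta_\alpha|,\qquad
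c_\alpha=\frac{\E(H_\alpha(F))}{\alpha!}.
$$
Define the numbers $a_{j,i}$ by $\binom nj=\sum_{i=1}^ja_{j,i}n^i$, $j\geq1$,
and the polynomials
\begin{equation}\label{K}
\mH^j_t=\sum_{\substack{3\leq|\alpha_1|,\ldots,|\alpha_j|\leq r\\
|\alpha_1|+\cdots+|\alpha_j|=t}}
c_{\alpha_1}\cdots c_{\alpha_j}H_{\alpha_1+\cdots+\alpha_j},
\qquad
\mK_m=\sum_{1\leq i\leq j\leq r-2}a_{j,i}\,\mH^j_{m+2i}.
\end{equation}
Note that $\mH^j_t=0$ unless $3j\leq t\leq rj$, so $\mK_m=0$ for $m>r^2$. For
$m\leq[r/3]$ these are the polynomials of \cite{BC}, as we check in Appendix
\ref{app-K}. The approximating measures are
$$
\Gamma_n^{q}(dx)=\gamma(x)\Big(1+\sum_{m=1}^q\frac{\mK_m(x)}{n^{m/2}}\Big)dx.
$$

\begin{theorem}\label{main}
Assume {\rm(D)}, $r\geq2$ and $M<\infty$. Then, for every $n\geq1$,
\begin{equation}\label{main1}
d_{TV}(\mu_n,\Gamma_n^{r-2})\leq\frac{CM}{n^{(r-1)/2}},
\end{equation}
and for every integer $0\leq q\leq r-2$,
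\begin{equation}\label{main2}
d_{TV}(\mu_n,\Gamma_n^{q})\leq
CM\Big[\frac{1\wedge\Delta}{n^{(q+1)/2}}+\frac1{n^{(r-1)/2}}\Big].
\end{equation}
The constant $C$ depends only on $r$, $N$, $n_0$, $\varepsilon_0$ and $r_0$.
\end{theorem}

\begin{remark}\rm
Since $[r/3]\leq r-2$, we may take $q=[r/3]$ in (\ref{main2}). This gives
(\ref{BC}), and also the bound $CMn^{-([r/3]+1)/2}$, which implies
\cite[Theorem 2.7]{BC}. If $\Delta=0$, the choice $q=0$ gives
$d_{TV}(\mu_n,\Gamma)\leq CMn^{-(r-1)/2}$, which implies
\cite[Theorem 2.6]{BC}. Those two theorems allow a general covariance $\Sigma$.
It is invertible, because (D) prevents $\mu$ from being carried by a
hyperplane, and one applies Theorem \ref{main} to $\Sigma^{-1/2}F$. This
changes $M$, $\varepsilon_0$ and $r_0$ by factors controlled by the extreme
eigenvalues of $\Sigma$.
\end{remark}

\begin{remark}\rm
The dependence of $C$ on $\varepsilon_0$ and $r_0$ is not listed in the
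statements of \cite{BC}, but it is present in the proofs there and cannot be
removed. Indeed, let $\mu=(1-\epsilon)U+\epsilon\Gamma$ with $U$ uniform on
$\{-1,1\}^N$. The moments of $\mu$ are bounded uniformly in $\epsilon$, while
$\mu_n$ gives mass $(1-\epsilon)^n$ to a finite set. So
$d_{TV}(\mu_n,\Gamma_n^q)\geq(1-\epsilon)^n$, which tends to $1$ as
$\epsilon\to0$.
\end{remark}

Section \ref{sect-TV} contains the smoothing inequality and the proof of
Theorem \ref{TV}. Theorem \ref{main} is proved in Section \ref{sect-exp}, using
only Lemma \ref{smooth}. From now on (D) is in force, and $C$ denotes constants
that depend only on $N,n_0,\varepsilon_0,r_0$ and on the integer $s$ or $r$ at
hand.

\section{Convergence in the total variation distance}\label{sect-TV}

\subsection{A smoothing inequality}

Convolution is commutative and satisfies
$\|\sigma*\sigma'\|\leq\|\sigma\|\,\|\sigma'\|$. In particular, convolution with
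a probability measure does not increase the norm. We set
$$
\delta=\mu-\Gamma,\qquad \pi_t=\Gamma+t\delta=(1-t)\Gamma+t\mu,\quad 0\leq t\leq1.
$$
For an integer $s\geq1$, we say that a signed measure $\sigma$ is \emph{of order
$s$} if it vanishes on all polynomials of degree less than $s$ and
$$
\|\sigma\|_s:=\int(1+|y|^s)\,|\sigma|(dy)<\infty.
$$

\begin{lemma}\label{smooth}
If $\sigma$ is of order $s$, then for all integers $k\geq0$ and all $t\in[0,1]$,
$$
\|\sigma*\pi_t^{*k}\|\leq C(1+k)^{-s/2}\|\sigma\|_s.
$$
\end{lemma}

\textbf{Proof.} Fix a real function $\phi\in C_c^\infty(B_{r_0}(0))$ with
$\int\phi^2=1$, and let $h$ be any translate of $\phi^2$. We first prove the
inequality with $h$ in place of $\pi_t$.

Let $V_1,\ldots,V_j$ be independent with density $h$, and put
$\xi=1_{h>0}\,\partial_ih/h$. Then $\partial_ih=\xi h$, $\E(\xi(V_1))=0$ and
$\E(\xi(V_1)^2)\leq4\int|\nabla\phi|^2$. The derivative of $h^{*j}$ may be put on
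any one of the $j$ factors. Averaging over these choices gives, for bounded $f$,
$$
\int f\,\partial_ih^{*j}\,dx
=\E\Big(f(V_1+\cdots+V_j)\,\frac1j\sum_{l=1}^j\xi(V_l)\Big).
$$
By the Cauchy--Schwarz inequality, $\|\partial_ih^{*j}\|\leq Cj^{-1/2}$. If
$|\alpha|=s\leq j$, we cut $h^{*j}$ into $s$ blocks of at least $[j/s]$ factors
and differentiate each block once. This gives
$\|\partial^\alpha h^{*j}\|\leq Cj^{-s/2}$. Now expand $h^{*j}(x-y)$ in $y$ by
Taylor's formula. The terms of degree less than $s$ vanish when integrated
against $\sigma(dy)$, so
$$
\sigma*h^{*j}(x)=\sum_{|\alpha|=s}\frac s{\alpha!}\int\sigma(dy)\,(-y)^\alpha
\int_0^1(1-u)^{s-1}\partial^\alpha h^{*j}(x-uy)\,du.
$$
Integrating in $x$ we obtain
\begin{equation}\label{bump}
\|\sigma*h^{*j}\|\leq C(1+j)^{-s/2}\|\sigma\|_s
\end{equation}
for $j\geq s$. For $0\leq j<s$ this follows from
$\|\sigma*h^{*j}\|\leq\|\sigma\|$.

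We pass to $\pi_t$. Either $\pi_t\geq\mu/2$ or $\pi_t\geq\Gamma/2$, and each of
$\mu^{*n_0}$ and $\Gamma^{*n_0}$ dominates a multiple of the Lebesgue measure on
a ball of radius $r_0$. So there is $p\in(0,1)$, depending only on
$N,n_0,\varepsilon_0,r_0$, such that for every $t$
$$
\pi_t^{*n_0}=p\,h+(1-p)\,\omega,
$$
with $h$ a translate of $\phi^2$ and $\omega$ a probability measure. Let
$k'=[k/n_0]$ and let $J$ be binomial with parameters $(k',p)$. We expand
$(ph+(1-p)\omega)^{*k'}$, discard the probability factors other than $h$, and use
(\ref{bump}):
$$
\|\sigma*\pi_t^{*k}\|\leq\E\big(\|\sigma*h^{*J}\|\big)
\leq C\|\sigma\|_s\,\E\big((1+J)^{-s/2}\big).
$$
Hoeffding's inequality \cite{H} states that $\P(J\leq pk'/2)\leq e^{-p^2k'/2}$.
So the last expectation is at most
$(1+pk'/2)^{-s/2}+e^{-p^2k'/2}\leq C(1+k)^{-s/2}$. $\square$

\subsection{Proof of Theorem \ref{TV}}

The derivative of $t\mapsto\pi_t^{*n}$ is $n\,\delta*\pi_t^{*(n-1)}$, and
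dilations preserve the norm. Hence
$$
d_{TV}(\mu_n,\Gamma)=\|\mu^{*n}-\Gamma^{*n}\|
\leq n\sup_t\|\delta*\pi_t^{*(n-1)}\|.
$$
For $R>0$ put
$$
\sigma_R=1_{|y|>R}\,\delta-\sum_{|\alpha|\leq2}\frac1{\alpha!}
\Big(\int_{|y|>R}H_\alpha\,d\delta\Big)H_\alpha\gamma.
$$
Both $\delta$ and $\sigma_R$ vanish on polynomials of degree at most two. Thus
$\sigma_R$ is of order $2$ and $\delta-\sigma_R$ is of order $3$, and Lemma
\ref{smooth} gives
$$
d_{TV}(\mu_n,\Gamma)\leq C\|\sigma_R\|_2+Cn^{-1/2}\|\delta-\sigma_R\|_3.
$$
Let $n\to\infty$ and then $R\to\infty$, noting that $\|\sigma_R\|_2\to0$ by
dominated convergence. $\square$

\section{Asymptotic expansion}\label{sect-exp}

In this section we prove Theorem \ref{main}. We set
$$
\rho=M^{1/(r-1)},\qquad \eta=\frac{\rho}{\sqrt n}.
$$
Then $\rho\geq1$, because $\E(|F|^2)=N$, and the right-hand side of
(\ref{main1}) is $C\eta^{r-1}$.

\subsection{The Hermite part of $\delta$}

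The correction terms all come from the signed measure
$$
\nu=\sum_{3\leq|\alpha|\leq r}c_\alpha H_\alpha\gamma
=\sum_{3\leq|\alpha|\leq r}c_\alpha(-\partial)^\alpha\gamma.
$$

\begin{lemma}\label{hermite}
$(i)$ $\delta$ is of order $3$ with $\|\delta\|_3\leq C\rho$, and $\delta-\nu$ is
of order $r+1$ with $\|\delta-\nu\|_{r+1}\leq CM$.

$(ii)$ $\|\mK_m\gamma\|\leq C(1\wedge\Delta)\rho^m$ for all $m\geq1$.

$(iii)$ For $n\geq r$, the image of
$\sum_{j=0}^{r-2}\binom nj\nu^{*j}*\Gamma^{*(n-j)}$ under $x\mapsto x/\sqrt n$ has
density $(1+\sum_{m\geq1}n^{-m/2}\mK_m)\gamma$.
\end{lemma}

\textbf{Proof.} H\"older's inequality between the exponents $2$ and $r+1$ gives
$\E(|F|^k)\leq N\rho^{k-2}$ for $2\leq k\leq r+1$. For $3\leq|\alpha|\leq r$ we
therefore have $|c_\alpha|\leq C\rho^{|\alpha|-2}$. Also
$\alpha!\,c_\alpha=\int H_\alpha\,d\delta$, so $|c_\alpha|\leq C\Delta$. Since
$\rho\geq1$, the two bounds combine into
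\begin{equation}\label{c}
|c_\alpha|\leq C(1\wedge\Delta)\rho^{|\alpha|-2}.
\end{equation}

$(i)$ The norm estimates follow from these moment bounds and from (\ref{c}). By
orthogonality, $\int H_\alpha\,d\nu=\int H_\alpha\,d\delta$ for all
$|\alpha|\leq r$, both sides being zero for $|\alpha|\leq2$.

$(ii)$ By (\ref{c}), each product $c_{\alpha_1}\cdots c_{\alpha_j}$ occurring in
$\mH^j_{m+2i}$ is bounded by $C(1\wedge\Delta)\rho^{m+2i-2j}$, and $i\leq j$.

$(iii)$ Let $\gamma_n$ be the density of $\Gamma^{*n}$. For $j\geq1$, the density
of $\nu^{*j}*\Gamma^{*(n-j)}$ is
$\big(\sum_{3\leq|\alpha|\leq r}c_\alpha(-\partial)^\alpha\big)^j\gamma_n$. The
image of $(-\partial)^\beta\gamma_n$ is $n^{-|\beta|/2}H_\beta\gamma$, so the
image of $\nu^{*j}*\Gamma^{*(n-j)}$ is $\sum_{t\geq3j}n^{-t/2}\mH^j_t\gamma$.
Multiply by $\binom nj=\sum_{i=1}^ja_{j,i}n^i$ and collect the terms with the
same $m=t-2i$, noting that $m\geq j\geq1$. The term $j=0$ gives $\gamma$.
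$\square$

\subsection{Estimate of the error}

\textbf{Proof of Theorem \ref{main}.} We begin with (\ref{main1}). If
$\eta>1/r$, Lemma \ref{hermite}$(ii)$ already gives
$$
d_{TV}(\mu_n,\Gamma_n^{r-2})\leq2+C\sum_{m=1}^{r-2}\eta^m\leq C\eta^{r-1}.
$$
So assume $\eta\leq1/r$. Then $n\geq r^2$, and the block length $\ell=[n/r]$
satisfies $j\ell\leq n-j$ for all $j\leq r-1$. By Lemma \ref{smooth} and Lemma
\ref{hermite}$(i)$,
\begin{equation}\label{blocks}
\sup_t\|\delta*\pi_t^{*\ell}\|\leq\frac{C\eta}n,\qquad
\|(\delta-\nu)*\Gamma^{*\ell}\|\leq\frac{C\eta^{r-1}}n.
\end{equation}
As $\pi_0=\Gamma$ and $\eta^{r-1}\leq\eta$, it follows that
$\delta*\Gamma^{*\ell}$ and $\nu*\Gamma^{*\ell}$ both have norm at most $C\eta/n$.

\textbf{Step 1: Taylor's formula.} The map $t\mapsto\pi_t^{*n}$ is a polynomial
with measures as coefficients, and its derivative of order $j$ is
$j!\binom nj\delta^{*j}*\pi_t^{*(n-j)}$. We apply Taylor's formula between $t=0$
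and $t=1$. In the remainder, each of the $r-1$ copies of $\delta$ is given $\ell$
factors $\pi_t$:
\begin{align*}
\Big\|\mu^{*n}-\sum_{j=0}^{r-2}\binom nj\delta^{*j}*\Gamma^{*(n-j)}\Big\|
&\leq\binom n{r-1}\sup_t\|\delta^{*(r-1)}*\pi_t^{*(n-r+1)}\|\\
&\leq\Big(n\sup_t\|\delta*\pi_t^{*\ell}\|\Big)^{r-1}\leq C\eta^{r-1}.
\end{align*}

\textbf{Step 2: from $\delta$ to $\nu$.} Any two signed measures satisfy
$\|\sigma^{*j}-\tau^{*j}\|\leq j\|\sigma-\tau\|(\|\sigma\|\vee\|\tau\|)^{j-1}$. So
for $1\leq j\leq r-2$, by (\ref{blocks}),
\begin{align*}
\binom nj\|(\delta^{*j}-\nu^{*j})*\Gamma^{*(n-j)}\|
&\leq n^j\|(\delta*\Gamma^{*\ell})^{*j}-(\nu*\Gamma^{*\ell})^{*j}\|\\
&\leq Cn^j\,\frac{\eta^{r-1}}n\Big(\frac\eta n\Big)^{j-1}\leq C\eta^{r-1}.
\end{align*}

\textbf{Step 3: scaling.} The map $x\mapsto x/\sqrt n$ preserves the norm and
sends $\mu^{*n}$ to $\mu_n$. By Steps 1 and 2 and Lemma \ref{hermite}$(iii)$,
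$$
\Big\|\mu_n-\Big(1+\sum_{m\geq1}n^{-m/2}\mK_m\Big)\gamma\Big\|\leq C\eta^{r-1}.
$$
By Lemma \ref{hermite}$(ii)$, each of the at most $r^2$ non-zero terms with
$m\geq r-1$ has norm at most $C\eta^m\leq C\eta^{r-1}$. This proves
(\ref{main1}).

Finally, for every $n\geq1$ and $q<m\leq r-2$ we have $\rho^m\leq M$, so the same
lemma gives $n^{-m/2}\|\mK_m\gamma\|\leq C(1\wedge\Delta)Mn^{-(q+1)/2}$. Removing
these terms from $\Gamma_n^{r-2}$ turns (\ref{main1}) into (\ref{main2}).
$\square$

\medskip

As an illustration, let $N=1$, $r\geq5$ and $\ell_k=\E(F^k)$. Then
$c_3=\ell_3/6$, $c_4=(\ell_4-3)/24$, $c_5=(\ell_5-10\ell_3)/120$, and (\ref{K})
gives the usual Edgeworth polynomials
$$
\mK_1=c_3H_3,\qquad
\mK_2=c_4H_4+\frac{c_3^2}2H_6,\qquad
\mK_3=c_5H_5+c_3c_4H_7+\frac{c_3^3}6H_9.
$$

\appendix

\section{Condition (D) and absolutely continuous components}\label{app-D}

We prove Proposition \ref{prop-D}. Under (D), $\mu^{*n_0}$ clearly has a non-zero
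absolutely continuous component. Conversely, suppose that $\mu^{*k}\geq f$ for
some $f\geq0$ with $\int f>0$. Replacing $f$ by $f\wedge1$, we may assume that
$f\in L^2$. Then $\mu^{*2k}\geq f*f$, and $f*f$ is continuous and not identically
zero. It is therefore bounded below by a positive constant on some ball, and (D)
holds with $n_0=2k$. $\square$

This is the argument of \cite[Section 2.1]{BCP}. As pointed out there, one
cannot in general take $n_0=k$, contrary to \cite[Proposition 2.4]{BC}. Theorem
\ref{main} covers both forms of the hypothesis in \cite{BC}.

\section{Identification of the polynomials}\label{app-K}

We check that, for $m\leq[r/3]$, formula (\ref{K}) agrees with the definition in
\cite[Section 4]{BC}. In our notation, that definition starts from the operators
$$
\Psi_t=\sum_{|\alpha|+2k=t}\frac{\Delta_\alpha}{\alpha!}\,\partial^\alpha\,
\frac1{k!}\Big(-\frac12\sum_{i=1}^N\partial_i^2\Big)^k,
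\qquad
\mA^j_t=\sum_{t_1+\cdots+t_j=t}\Psi_{t_1}\cdots\Psi_{t_j}.
$$
Take the part of degree $t\leq r$ in $z$ of the generating function
$e^{z\cdot x}e^{-|z|^2/2}=\sum_\alpha H_\alpha(x)z^\alpha/\alpha!$ and integrate it
against $\delta(dx)$. This shows that $\Psi_t=0$ for $t\leq2$ and
$\Psi_t=\sum_{|\alpha|=t}c_\alpha\partial^\alpha$ for $3\leq t\leq r$. The
polynomial $\mH^j_t$ of \cite{BC} is obtained from $\mA^j_t$ by replacing each
$\partial^\beta$ with $H_\beta$, so for $t\leq r$ it is the one in (\ref{K}).

The numbers $a_{j,i}$ of \cite{BC} are the coefficients of the polynomials $P_j$
determined by $P_1(n)=n$ and $P_j(n)=\sum_{k=j-1}^{n-1}P_{j-1}(k)$. By Pascal's
rule $P_j(n)=\binom nj$, so they are our $a_{j,i}$, together with $a_{j,0}=0$.
Lastly, $\mK_m$ is defined there as
$$
\sum_{\substack{3\vee m\leq t\leq3m\\ t-m\ \mathrm{even}}}\ \
\sum_{j=1\vee\frac{t-m}2}^{[t/3]}a_{j,\frac{t-m}2}\,\mH^j_t.
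$$
Put $t=m+2i$. The non-zero terms are among those with $1\leq i\leq j$ and
$3j\leq m+2i$. These conditions force $j\leq m\leq r-2$ and $t\leq3m\leq r$, so
the sum is the one in (\ref{K}).

\begin{thebibliography}{99}

\bibitem{BC} V. Bally and L. Caramellino, Asymptotic development for the CLT in
total variation distance. \emph{Bernoulli} 22 (2016), 2442--2485.
arXiv:1407.0896.

\bibitem{BCP} V. Bally, L. Caramellino and G. Poly, Convergence in distribution
norms in the CLT for non identical distributed random variables.
\emph{Electron. J. Probab.} 23 (2018). arXiv:1606.01629.

\bibitem{Be} H. Bergstr\"om, On asymptotic expansions of probability functions.
\emph{Skand. Aktuarietidskr.} 34 (1951), 1--34.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and
Asymptotic Expansions}. Wiley, New York, 1976.

\bibitem{FP} \emph{Finite-particle bias correction for entropy-regularised
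mean-field optimisation}. Preprint, arXiv:2612.13331 (2026).

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{LXY} X. Li, L. Xu and H. Yang, Stable central limit theorem in total
variation distance. arXiv:2312.04001 (2023).

\bibitem{vM} R. von Mises, On the asymptotic distribution of differentiable
statistical functions. \emph{Ann. Math. Statist.} 18 (1947), 309--348.

\bibitem{P} Yu. V. Prohorov, A local theorem for densities. \emph{Dokl. Akad.
Nauk SSSR} 83 (1952), 797--800.

\bibitem{RY} S. T. Rachev and J. E. Yukich, Rates for the CLT via new ideal
metrics. \emph{Ann. Probab.} 17 (1989), 775--788.

\bibitem{Ro} B. Roos, Closeness of convolutions of probability measures.
\emph{Bernoulli} 16 (2010), 23--50. arXiv:0811.0622.

\bibitem{SS} V. V. Senatov and V. N. Sobolev, On new forms of asymptotic
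expansions in the central limit theorem. \emph{Theory Probab. Appl.} 57 (2013),
82--96.

\bibitem{SM} S. Kh. Sirazhdinov and M. Mamatov, On convergence in the mean for
densities. \emph{Theory Probab. Appl.} 7 (1962), 424--428.

\bibitem{St} A. J. Stam, Some inequalities satisfied by the quantities of
information of Fisher and Shannon. \emph{Information and Control} 2 (1959),
101--112.

\bibitem{X} A. Xia, A dichotomy for CLT in total variation. arXiv:1606.05700
(2016).

\bibitem{Z} V. M. Zolotarev, Ideal metrics in the problem of approximating the
distributions of sums of independent random variables. \emph{Theory Probab.
Appl.} 22 (1978), 433--449.

\end{thebibliography}

\end{document}
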